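\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage{a4wide}
\usepackage{hyperref}

\title{Graph Homomorphism Reconfiguration with Extra Colours}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{claim}[equation]{Claim}
\newtheorem{ques}[equation]{Question}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{obs}[equation]{Observation}
\numberwithin{equation}{section}

\newcommand\Hrec[1]{\textsc{$#1$-Recolouring}}
\newcommand{\bHom}{\operatorname{\mathbf{Hom}}}
\newcommand{\coind}{\operatorname{coind}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\xin}{x_{\mathrm{in}}}
\newcommand{\xacc}{x_{\mathrm{acc}}}

\begin{document}

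\begin{abstract}
For a fixed graph homomorphism $h:H\to H'$, we study the problem of distinguishing pairs of $H$-colourings that can be reconfigured to one another from pairs that cannot be reconfigured even as $H'$-colourings. Brewster, Lee, Moore, Noel and Siggers proved that this is PSPACE-complete when $h$ is the identity map of an odd wheel. We show that it is PSPACE-hard for every homomorphism from an odd wheel to a $6$-colourable graph. The number $6$ is best possible; in fact, we determine the complexity for every homomorphism from a wheel to a clique.

The hardness results follow from a topological criterion that applies to arbitrary $H$ and $H'$. When $H$ is loop-free and its neighbourhood complex is connected with finite fundamental group, the criterion gives a dichotomy: either the problem is PSPACE-hard for $H$ and all of its refinements, or it is solvable in polynomial time for some refinement.
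\end{abstract}

\maketitle

\section{Introduction}

Graphs are finite and undirected, and they may have loops. An \emph{$H$-colouring} of $G$ is a homomorphism $G\to H$. Two $H$-colourings $f,g$ of $G$ are \emph{adjacent} if $f(u)g(v)\in E(H)$ whenever $uv\in E(G)$. This defines a graph $\bHom(G,H)$, which has a loop at each vertex, and $f$ \emph{reconfigures} to $g$ if they lie in the same component of it. For loop-free $G$, this means that one can pass from $f$ to $g$ through $H$-colourings by recolouring single vertices. The problem \Hrec{H} is to decide, given $G$, $f$ and $g$, whether $f$ reconfigures to $g$.

Cereceda, van den Heuvel and Johnson~\cite{CHJ} solved \Hrec{K_3} in polynomial time, and Wrochna~\cite{Wrochna} extended this to all loop-free graphs with no $4$-cycle; see~\cite{MSS} for reflexive analogues. The problem is PSPACE-complete for cliques on at least four vertices~\cite{BC} and for circular cliques of ratio at least four~\cite{BMMN}. The \emph{wheel} $W_k$ consists of a $k$-cycle, its \emph{rim}, together with a \emph{hub} adjacent to the whole rim. The following theorem was proved for odd $k$ in~\cite{BLMNS} and for even $k$ in~\cite{LNS}.

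\begin{thm}[Brewster, Lee, Moore, Noel and Siggers~\cite{BLMNS}; Lee, Noel and Siggers~\cite{LNS}]
\label{oldThm}
If $k\geq3$ and $k\neq4$, then \Hrec{W_k} is PSPACE-complete.
\end{thm}

Lee, Noel and Siggers also proved hardness for large classes of quadrangulations of the sphere and the projective plane, and for reflexive triangulations of the sphere. They proposed that two-dimensional holes in a complex associated with $H$ are a general cause of hardness.

The gadgets in~\cite{BLMNS,LNS} rely on vertices whose colours can never change, and a spare colour can destroy this rigidity. We ask whether it also destroys the hardness. For a fixed homomorphism $h:H\to H'$, let \Hrec{h} be the following promise problem.
\begin{itemize}
\item[] \textbf{Instance:} A graph $G$ and $H$-colourings $\varphi,\psi$ of $G$.
\item[] \textbf{Yes:} $\varphi$ reconfigures to $\psi$ in $\bHom(G,H)$.
\item[] \textbf{No:} $h\varphi$ does not reconfigure to $h\psi$ in $\bHom(G,H')$.
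\end{itemize}
An algorithm may answer arbitrarily on the remaining instances. If \Hrec{h} is PSPACE-hard, then \Hrec{H''} is PSPACE-complete for every graph $H''$ through which $h$ factors, including $H$ and $H'$. Recolouring with extra colours was studied in a distributed setting by Bonamy, Ouvrard, Rabie, Suomela and Uitto~\cite{BORSU}, who noted that any two $k$-colourings can be joined using $2k-1$ colours. A different relaxation, which allows some monochromatic edges, is treated in~\cite{HO}.

Our first theorem settles the case of a wheel and a clique. A homomorphism $W_k\to K_4$ leaves three colours for the rim. If we identify them with $\Z_3$, then each step around the rim changes the colour by $\pm1$. One third of the sum of these changes is the \emph{winding number}.

\begin{thm}
\label{wheelThm}
Let $k\geq3$ and let $h:W_k\to K_\ell$. Then \Hrec{h} is PSPACE-hard if
\begin{itemize}
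\item $k$ is odd and $\ell\leq 6$, or
\item $\ell=4$ and the winding number of $h$ is non-zero.
\end{itemize}
In every other case it is solvable in polynomial time.
\end{thm}

Every wheel other than $W_4$ has a $4$-colouring with non-zero winding number, so this strengthens each case of Theorem~\ref{oldThm}. By composition, it also gives hardness for every homomorphism from an odd wheel to a $6$-colourable graph.

The hardness comes from a general criterion. Let $X(T,H)$ be the simplicial complex whose faces are the cliques of $\bHom(T,H)$. This is a standard model of Lov\'asz's Hom complex~\cite{Dochtermann}. A group acting on $T$ acts on $X(T,H)$, and $h$ induces an equivariant simplicial map $h_*:X(T,H)\to X(T,H')$. We write $\pi_1,\pi_2$ for the two projections of a product, and groups act diagonally on products. Simply connected complexes are understood to be connected.

\begin{thm}
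\label{mainThm}
Let $h:H\to H'$. Let a finite group $\Gamma$ act on a graph $T$, and act freely and simplicially on a finite simply connected complex $A$. Suppose that $\alpha:A\to X(T,H)$ is continuous and equivariant, and that the maps
\[h_*\alpha\pi_1,\ h_*\alpha\pi_2:A\times A\to X(T,H')\]
are not equivariantly homotopic. Then \Hrec{h} is PSPACE-hard.
\end{thm}

Put $X(H):=X(K_2,H)$. Its vertices are the \emph{arcs} of $H$, that is, the ordered pairs of adjacent vertices, and $\Z_2$ acts by reversing them. It is homotopy equivalent to the neighbourhood complex of~\cite{Lovasz}. The \emph{coindex} $\coind(H)$ is the supremum of those $n$ for which there is a $\Z_2$-map from the antipodal sphere $\Sph^n$ to $X(H)$; see~\cite{Matousek}.

\begin{cor}
\label{sphereCor}
Let $h:H\to H'$ and $n\geq2$. Then \Hrec{h} is PSPACE-hard in each of the following cases.
\begin{enumerate}[(a)]
\item $\coind(H)\geq n$ and $\coind(H')\leq 2n$. The second inequality holds whenever $H'$ is $(2n+2)$-colourable.
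\item For some graph $T$, the map $h_*:X(T,H)\to X(T,H')$ is non-zero on an $n$th homotopy group.
\end{enumerate}
\end{cor}

The number $2n+2$ in (a) is best possible for every $H$ with $\coind(H)=n$ and $\chi(H)=n+2$, by the observation from~\cite{BORSU} above. Such graphs include Kneser graphs and generalised Mycielski graphs~\cite{ST}, and they can have arbitrarily large odd girth.

The criterion also has a converse. Call $p:H_1\to H$ a \emph{refinement} of $H$ if there is a $\Z_2$-map $s:X(H)\to X(H_1)$ such that $p_*s$ is $\Z_2$-homotopic to the identity. The identity of $H$ is a refinement, and so are the graph analogues of subdivision studied by Wrochna~\cite{WrochnaInv}. We state the dichotomy here for simply connected complexes, and prove it for finite fundamental groups in Section~\ref{dichSec}.

\begin{thm}
\label{dichThm}
Let $h:H\to H'$, where $H$ is loop-free and $X(H)$ is simply connected. If $h_*\pi_1,h_*\pi_2:X(H)^2\to X(H')$ are not $\Z_2$-homotopic, then \Hrec{hp} is PSPACE-hard for every refinement $p$ of $H$. If they are, then there is a refinement $p$ for which \Hrec{hp} has no ``no'' instances.
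\end{thm}

We borrow from the topological approach to promise colouring of Krokhin, Opr\v{s}al, Wrochna and \v{Z}ivn\'y~\cite{KOWZ} and Avvakumov, Filakovsk\'y, Opr\v{s}al, Tasinato and Wagner~\cite{AFOTW}. Those papers prove NP-hardness by showing that the homotopy class of a polymorphism depends on boundedly many coordinates, and Lemma~\ref{juntaLem} is a statement of this kind. The device of examining all bounded sets of variables at once is familiar from Barto and Kozik~\cite{BK}.

Section~\ref{hardSec} contains the proof of Theorem~\ref{mainThm}. In Section~\ref{dichSec} we deduce Corollary~\ref{sphereCor} and prove Theorems~\ref{wheelThm} and~\ref{dichThm}. Section~\ref{conclusion} gives a lower bound on the length of reconfiguration sequences and an open problem.

\section{Recolouring with Extra Colours is Hard}
\label{hardSec}

We reduce from the acceptance problem for a space-bounded machine. The vertices of the instance $G$ are functions that read boundedly many tape cells, and each configuration of the machine gives an $H$-colouring by evaluation. A run of the machine then gives a reconfiguration sequence. For the converse, we extract from an arbitrary $H'$-colouring of $G$ a bounded set of configurations. A homotopy invariant shows that, along any reconfiguration sequence, these sets must cover an accepting run.

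\subsection{Preliminaries}

Fix $h,T,\Gamma,A$ and $\alpha$ as in Theorem~\ref{mainThm}, and put $B:=\bHom(T,H')$. We write $[n]$ for $\{1,\dots,n\}$. A \emph{space} is a compact metric space on which $\Gamma$ acts freely by isometries. We give $A$ an invariant metric $d$, and we give products the maximum metric. An \emph{$\eta$-rounding} of a space $Y$ is an equivariant map $r:Y\to Y$ with finite image such that $d(y,ry)\leq\eta$ for all $y$. One exists for each $\eta>0$: round one point of every orbit to a fine invariant net and extend equivariantly.

\begin{defn}
An \emph{$\eta$-map} from a space $Y$ to a graph $\bHom(T,H'')$ is an equivariant function $g$ such that $g(y)$ and $g(y')$ are adjacent whenever $d(y,y')\leq\eta$. Two such maps $g,g'$ are \emph{close} if, for some $\eta'>0$, the vertices $g(y)$ and $g'(y')$ are adjacent whenever $d(y,y')\leq\eta'$.
\end{defn}

An $\eta$-map determines an equivariant homotopy class $[g]$ of maps $Y\to X(T,H'')$. Indeed, cover $Y$ by the open balls of radius $\eta/2$ around the points of a finite invariant set, and take an equivariant partition of unity $(\mu_z)$ subordinate to these balls. Then $y\mapsto\sum_z\mu_z(y)g(z)$ is a continuous \emph{realisation} of $g$. Different choices, including a smaller $\eta$, give linearly homotopic maps.

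\begin{obs}
\label{basicObs}
\leavevmode
\begin{enumerate}[(a)]
\item If $g$ and $g'$ are close, then $[g]=[g']$.
\item If $u,u':Y'\to Y$ are equivariantly homotopic, then $[gu]=[gu']$.
\item For each continuous equivariant $\Phi:Y\to X(T,H'')$ there are $\varepsilon>0$ and an $\varepsilon$-map $g$ such that $g(y')$ is a vertex of the smallest face containing $\Phi(y)$ whenever $d(y,y')\leq\varepsilon$. In particular, $[g]=[\Phi]$.
\end{enumerate}
\end{obs}

For (a), use a linear homotopy. For (b), divide the homotopy into short steps and apply (a). For (c), choose equivariantly a vertex $g(y)$ with largest barycentric coordinate in $\Phi(y)$, and use uniform continuity.

Fix an $\varepsilon$-map $c:A\to\bHom(T,H)$ obtained from $\alpha$ as in (c). The hypothesis of Theorem~\ref{mainThm} becomes
\begin{equation}
\label{hyp}
[hc\pi_1]\neq[hc\pi_2].
\end{equation}

The proof rests on two lemmas about $A$. The \emph{Fr\'echet distance} between paths $\omega,\omega':[0,1]\to A$ is
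\[d_F(\omega,\omega'):=\inf_\xi\max_t d\big(\omega(t),\omega'(\xi(t))\big),\]
where $\xi$ ranges over the increasing homeomorphisms of $[0,1]$. Unless $A$ is contractible, one cannot choose a path from $a$ to $b$ that depends continuously on $(a,b)$~\cite{Farber}. The first lemma says that one can come arbitrarily near to doing so if the timing of the paths is ignored. It is the only place where we use simple connectivity.

\begin{lem}
\label{routeLem}
For every $\delta>0$ there are $\eta>0$ and an equivariant choice of a path $w(a,b)$ from $a$ to $b$, for all $a,b\in A$, such that each $w(a,a)$ is constant and
\[d_F\big(w(a,b),w(a',b')\big)<\delta\quad\text{whenever}\quad d\big((a,b),(a',b')\big)\leq3\eta.\]
\end{lem}

For a finite set $I$ and $P\subseteq I$, let $u_P(a,b)\in A^I$ be the tuple equal to $b$ on $P$ and to $a$ elsewhere. For a map $g$ on $A^I$, write $g_P:=gu_P$.

\begin{lem}
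\label{juntaLem}
For every $\eta>0$ there is an integer $K_0\geq1$ with the following property. For every finite set $I$ and every $\eta$-map $g:A^I\to B$, there is a set $J\subseteq I$ with $|J|\leq K_0$ such that $[g_P]$ depends only on $P\cap J$.
\end{lem}

\subsection{Choosing Paths and Proof of Lemma~\ref{routeLem}}

In this subsection we identify paths at Fr\'echet distance zero. Concatenation is then associative, constant paths are identities, and
\[d_F(\omega_1\omega_2,\omega_1'\omega_2')\leq\max\{d_F(\omega_1,\omega_1'),d_F(\omega_2,\omega_2')\}.\]
The reverse of $\omega$ is denoted by $\overline\omega$.

A path-valued map $w$ on a compact metric space is \emph{$\delta$-continuous} if each point $y$ has a neighbourhood whose image lies within $\delta$ of $w(y)$. This property is preserved by pointwise concatenation, by precomposition with continuous maps, by gluing along a finite closed cover, and by descent to a compact metric quotient. By compactness, it implies that all sufficiently close pairs of points have images within $2\delta$.

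\begin{lem}
\label{extendLem}
Let $D$ be a closed ball of dimension $n\geq1$ and let $a,b:D\to A$ be continuous. Every $\delta$-continuous choice of paths $w(z)$ from $a(z)$ to $b(z)$, for $z\in\partial D$, extends to a $3\delta$-continuous choice on $D$.
\end{lem}

\begin{proof}
Suppose first that $a$ and $b$ are both constant with value $o$. The values of $w$ lie in the monoid of loops at $o$, whose identity we denote by $1$. As $A$ is simply connected, each loop is joined to $1$ by a continuous family of loops. This settles the case $n=1$.

For $n\geq2$, it is enough to find a $3\delta$-continuous null-homotopy of $w$. By the usual change of base point along a continuous family, we may assume that $w$ takes the value $1$. We then regard it as a $\delta$-continuous map $(t,v)\mapsto w_t(v)$ on $[0,1]\times[0,1]^{n-2}$ which equals $1$ on the boundary. Choose $M\geq2$ so that $d_F(w_t(v),w_{t'}(v))\leq2\delta$ whenever $|t-t'|\leq1/M$. For $x\in[0,1]^M$ put
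\[\Pi(x,v):=w_{x_1}(v)\,w_{x_2}(v)\cdots w_{x_M}(v).\]
This map is $\delta$-continuous. Consider the four points
\[x^0=(0,\dots,0),\quad x^1=\left(0,\tfrac1M,\dots,\tfrac{M-1}M\right),\quad x^2=\left(\tfrac1M,\dots,\tfrac{M-1}M,1\right),\quad x^3=(0,\dots,0,1).\]
Along the segment $x^0x^3$, the map $\Pi$ is $w$. Hence $w$ is homotopic, $\delta$-continuously and relative to the boundary, to the map $w'$ obtained by following the polygon $x^0x^1x^2x^3$.

Since $w_0=w_1=1$, the segments $x^0x^1$ and $x^3x^2$ give the same map. In particular, $\Pi(x^1,v)=\Pi(x^2,v)$. On the middle segment each coordinate moves by at most $1/M$, so $\Pi(x,v)$ stays within $2\delta$ of $\Pi(x^1,v)$. Obtain $w''$ from $w'$ by using the value $\Pi(x^1,v)$ throughout the middle segment. The maps $w'$ and $w''$ are $\delta$-continuous and pointwise within $2\delta$, so the homotopy that jumps from one to the other is $3\delta$-continuous. Finally, $w''$ traverses one family and then retraces it, so it is null-homotopic relative to the boundary.

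In the general case, choose paths $\mu_z$ from $o$ to $a(z)$ and $\nu_z$ from $o$ to $b(z)$, continuously in $z\in D$. By the first case, $\mu_zw(z)\overline{\nu_z}$ extends to a family of loops $q(z)$ on $D$. The paths $\overline{\mu_z}q(z)\nu_z$ have the required ends, and on $\partial D$ they equal $\overline{\mu_z}\mu_zw(z)\overline{\nu_z}\nu_z$. Attach a collar to $D$ along which $\overline{\mu_z}\mu_z$ and $\overline{\nu_z}\nu_z$ shrink to constant paths. After rescaling, we have an extension of $w$ whose ends at $z$ are $a(\psi z)$ and $b(\psi z)$, where $\psi:D\to D$ is continuous and fixes $\partial D$ pointwise. Correct the ends by attaching the images under $a$ and $b$ of the segment between $z$ and $\psi z$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{routeLem}]
Triangulate $A\times A$ equivariantly, with the diagonal as a subcomplex, and let $n$ be its dimension. The group $\Gamma$ permutes the simplices freely. Use constant paths on the diagonal, and choose paths equivariantly at the other vertices. This choice is $\delta_0$-continuous for every $\delta_0>0$. Extend it one dimension at a time, applying Lemma~\ref{extendLem} to one new simplex in each orbit and translating by $\Gamma$. The result is $3^n\delta_0$-continuous. Take $\delta_0$ with $2\cdot3^n\delta_0<\delta$, obtain $\eta$ by compactness, and choose parametrisations equivariantly.
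\end{proof}

\subsection{Flexible Points and Proof of Lemma~\ref{juntaLem}}

\begin{defn}
Let $Q$ be a graph, let $g$ be a function on $V(Q)^I$ and let $j\in I$. A point $q$ is \emph{$j$-flexible} if, for every $q'$ that agrees with $q$ outside $j$, there is a point $q''$ with $g(q'')=g(q)$ such that $q''_i$ is equal or adjacent to $q'_i$ for all $i$.
\end{defn}

\begin{lem}
\label{flexLem}
For all $\beta,\zeta>0$ and $M\geq1$ there is $K_1$ with the following property. Let $Q$ be a connected graph and let $g$ be a function on $V(Q)^I$ with at most $M$ values. Let $q$ be a random point whose coordinates are independent and take each value with probability at least $\beta$. Then, for all but at most $K_1$ indices $j$, the point $q$ is $j$-flexible with probability at least $1-\zeta$.
\end{lem}

\begin{proof}
Regard the vertices and edges of $Q$ as sets of size one and two. Independently for each $i$, choose $e_i$ uniformly from those that contain $q_i$. The $e_i$ are independent, and they take each value with probability at least $\beta^2$, because $|V(Q)|\leq1/\beta$.

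For a value $b$ of $g$, let $Z_b$ indicate that $b$ occurs on the box $\prod_ie_i$. The variables $\mathbb E[Z_b\mid e_j]-\mathbb E Z_b$, for $j\in I$, are the projections of $Z_b$ onto mutually orthogonal subspaces of $L^2$. Their variances therefore sum to at most $1$. Put $\xi:=\zeta\beta^2/(2M)$. For all but $M/(\beta\xi)^2$ indices $j$, the variance is at most $(\beta\xi)^2$ for every $b$, and so every value of $\mathbb E[Z_b\mid e_j]$ is within $\xi$ of $\mathbb EZ_b$.

Fix such a $j$. Replacing $e_j=\{v\}$ by a given edge containing $v$ can only enlarge the set of values on the box. Hence it changes that set with probability at most $2M\xi$. There are at most $\beta^{-2}$ such replacements, and $Q$ is connected. So, with probability at least $1-\zeta$, the set of values on the box is the same for all choices of $e_j$. This set contains $g(q)$, and the choice $e_j=\{q'_j\}$ supplies $q''$.
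\end{proof}

\begin{proof}[Proof of Lemma~\ref{juntaLem}]
Let $r$ be an $(\eta/10)$-rounding of $A$. Let $Q$ be the graph on $r(A)$ joining distinct points at distance at most $\eta/5$. It is connected because $A$ is.

There is a finite set $\mathcal R$ of continuous equivariant maps $A\to A$, each equivariantly homotopic to the identity, such that for all $a\in A$ and $v\in V(Q)$ some $\rho\in\mathcal R$ has $r\rho(a)=v$. Indeed, take a contractible polyhedral neighbourhood of $a$ that is disjoint from its translates. Deform its inclusion to a constant map with value in $r^{-1}(v)$, and apply equivariant homotopy extension. Finitely many such neighbourhoods cover $A$.

Choose $\eta'>0$ so that each $\rho\in\mathcal R$ sends points within $3\eta'$ to points within $\eta/10$, and let $r'$ be an $\eta'$-rounding of $A$. For $\rho\in\mathcal R^I$ and $P\subseteq I$, put
\[y_P:=r\rho r'u_P:A\times A\to V(Q)^I,\]
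where the maps act coordinatewise. If $z,z'\in A\times A$ are within $\eta'$, then $y_P(z)$ is within $3\eta/10$ of both $y_P(z')$ and $\rho u_P(z')$. By Observation~\ref{basicObs},
\[[gy_P]=[g\rho u_P]=[g_P].\]

Now fix $P$ and choose $\rho$ uniformly at random. As $z$ varies, there are at most $n:=|r'(A)|^2$ different random variables $y_P(z)$. Apply Lemma~\ref{flexLem} to each, with $\beta=1/|\mathcal R|$, $\zeta=1/(2n)$ and $M=|V(B)|$. For all but $s:=nK_1$ indices $j$, some choice of $\rho$ makes all the points $y_P(z)$ $j$-flexible. For this choice, $g(y_P(z))$ is the value of $g$ at a point within $\eta/5$ of $y_{P\triangle\{j\}}(z)$. That point is within $\eta/2$ of $y_{P\triangle\{j\}}(z')$ whenever $d(z,z')\leq\eta'$. Thus $gy_P$ and $gy_{P\triangle\{j\}}$ are close. We have shown that, for each $P$, at most $s$ indices $j$ satisfy $[g_P]\neq[g_{P\triangle\{j\}}]$.

We finish with an argument of Simon~\cite{Simon}. Let $\mathcal Z_j$ be the family of sets $P$ with $[g_P]\neq[g_{P\triangle\{j\}}]$. If $P\in\mathcal Z_j$, then $P\triangle\{i\}\in\mathcal Z_j$ for all but $2s$ indices $i$. A non-empty subgraph of a hypercube with minimum degree at least $k$ has at least $2^k$ vertices, by induction on $k$. So each non-empty $\mathcal Z_j$ has at least $2^{|I|-2s}$ members. Since $\sum_j|\mathcal Z_j|\leq s2^{|I|}$, the set $J:=\{j:\mathcal Z_j\neq\emptyset\}$ has at most $s4^s$ elements.
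\end{proof}

\subsection{The Reduction}

Fix a deterministic one-tape machine that decides a PSPACE-complete language in linear space; such a machine exists by padding. We may assume that, on acceptance, it erases its tape, returns its head to the first position and stays there. Encode configurations of length $m$ as elements of $V:=\Sigma^m$, for a fixed alphabet $\Sigma$. One step of the machine extends to a map $F:V\to V$ in which $F(x)_i$ depends only on $x_{i-1},x_i,x_{i+1}$. There is a single accepting configuration $\xacc$, and $F(\xacc)=\xacc$. Given an initial configuration $\xin$, it is PSPACE-hard to decide whether $F^j(\xin)=\xacc$ for some $j$.

For $S\subseteq[m]$, a function on $V$ or a subset of $V$ is \emph{$S$-local} if it depends only on the coordinates in $S$. An \emph{$S$-cell} is a minimal non-empty $S$-local set. Let $S^+$ consist of the elements of $[m]$ within $1$ of $S$. Thus $|S^+|\leq3|S|$, and $F^{-1}(P)$ is $S^+$-local whenever $P$ is $S$-local.

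\begin{defn}
Given constants $L$ and $R$, let $G$ be the following graph. Its vertices are the functions $\phi:\{0,\dots,L\}\times V\to V(H)$ such that
\begin{itemize}
\item for some $S$ with $|S|\leq R$, every $\phi(t,\cdot)$ is $S$-local, and
\item $\phi(L,x)=\phi(0,F(x))$ for all $x\in V$.
\end{itemize}
Vertices $\phi,\phi'$ are adjacent if $\phi(t,x)\phi'(t',x)\in E(H)$ for all $x$ and all $t,t'$ with $|t-t'|\leq1$. For $x\in V$, let $e_x$ be the $H$-colouring $\phi\mapsto\phi(0,x)$ of $G$.
\end{defn}

The graph $G$ has $O(m^R)$ vertices. Each test of membership, equality or adjacency involves boundedly many coordinates. Hence $(G,e_{\xin},e_{\xacc})$ can be constructed in polynomial time, and Theorem~\ref{mainThm} follows from the next proposition.

\begin{prop}
\label{redProp}
There are constants $L,R,C$, independent of $m$, for which the following hold.
\begin{enumerate}[(a)]
\item If $F^j(\xin)=\xacc$ for some $j$, then $e_{\xin}$ reconfigures to $e_{\xacc}$.
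\item If $\bHom(G,H')$ has a walk with $n$ vertices from $he_{\xin}$ to $he_{\xacc}$, then $F^{Cn}(\xin)=\xacc$.
\end{enumerate}
\end{prop}

Part (a) holds for all $L$ and $R$, because the evaluations at $(0,x),(1,x),\dots,(L,x)$ form a walk from $e_x$ to $e_{F(x)}$.

For (b), we choose the constants in the following order. Put $\delta:=\varepsilon/4$ and take $w$ and $\eta\leq\delta$ from Lemma~\ref{routeLem}. Let $r$ be an $\eta$-rounding of $A$. Choose an integer $\lambda$ so that each of the finitely many paths $w(ra,rb)$ moves by at most $\delta$ in time at most $1/\lambda$. Take $K_0$ from Lemma~\ref{juntaLem}, and put
\[\kappa:=8K_0,\qquad R_0:=4\kappa(2K_0+1),\qquad R:=3R_0,\qquad C:=2K_0.\]
Define $k_{R_0}:=0$ and $k_n:=K_0+|\Sigma|^{R_0}k_{n+1}$ for $0\leq n<R_0$, and put
\[K:=2K_0+|\Sigma|^{R_0}k_0,\qquad N:=3K+2.\]
The last constant, $L$, is chosen in the next subsection.

\subsection{Timetables}

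Our next aim is to turn an $H'$-colouring of $G$ into $\eta$-maps on powers of $A$, so that Lemma~\ref{juntaLem} applies.

A \emph{trajectory} is a function $\gamma:\{0,\dots,L\}\times V\to A$ that satisfies the two conditions imposed on vertices of $G$ and has $d(\gamma(t-1,x),\gamma(t,x))\leq\delta$ for all $t\in[L]$ and $x\in V$. For $v\in V(T)$, the function $\gamma^v(t,x):=c(\gamma(t,x))(v)$ is a vertex of $G$. Given an $H'$-colouring $f$ of $G$, let $\hat f(\gamma)$ be the map $v\mapsto f(\gamma^v)$.

If $\gamma,\gamma'$ are pointwise within $3\delta$ and $vv'\in E(T)$, then $\gamma^v$ and $(\gamma')^{v'}$ are adjacent in $G$, since $c$ is a $4\delta$-map. This gives the following.

\begin{obs}
\label{trajObs}
The map $\hat f$ is equivariant and takes values in $B$. If $f,f'$ are adjacent and $\gamma,\gamma'$ are pointwise within $3\delta$, then $\hat f(\gamma)$ and $\hat f'(\gamma')$ are adjacent.
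\end{obs}

Recall that every colouring is adjacent to itself, so $f=f'$ is allowed here and below.

\begin{defn}
A \emph{pattern} of length $p$ is a sequence $u=(u_0,\dots,u_p)$ of functions $V\to A$ with $u_p=u_0F$. A \emph{region} of length $p$ is a sequence $\bP=(P_0,\dots,P_p)$ of subsets of $V$ with $P_p=F^{-1}(P_0)$. Its \emph{cuts} are the indices $i$ with $P_{i-1}\neq P_i$. A pattern or region is $S$-local if all of its terms are. Let $Y_p(S)$ be the space of $S$-local patterns of length $p$.
\end{defn}

Consider the equivalence relation on $\{0,\dots,p\}\times V$ generated by $(p,x)\sim(0,F(x))$ and by $(i,x)\sim(i,x')$ for $x,x'$ in the same $S$-cell. If $I$ is its set of classes, then $Y_p(S)=A^I$, and the $S$-local regions are the subsets of $I$. In particular, $g_\bP$ is defined for every map $g$ on $Y_p(S)$.

\begin{defn}
Let $S\subseteq S'\subseteq[m]$ with $|S'|\leq R$, and let $p\leq2N$. A \emph{timetable} is a sequence of \emph{stages} $(S_1,\Theta_1),\dots,(S_p,\Theta_p)$, where $S_i\in\{S,S'\}$, $\Theta_i\subseteq[L]$, and every element of $\Theta_i$ is smaller than every element of $\Theta_{i+1}$. A \emph{selection} $\tau$ is a choice of subsets $\tau_i\subseteq\Theta_i$ with $|\tau_i|=\lambda|\Sigma|^{|S_i|}$.
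\end{defn}

A pattern $u\in Y_p(S)$ and a selection $\tau$ determine a trajectory $\gamma_{u,\tau}$ as follows. Divide $\tau_i$ into consecutive blocks of $\lambda$ times, one for each $S_i$-cell in lexicographic order. For each $x$, the point $\gamma_{u,\tau}(\cdot,x)$ starts at $ru_0(x)$. During stage $i$ it follows the path $w(ru_{i-1}(x),ru_i(x))$, advancing the parameter by $1/\lambda$ at each time in the block of the cell containing $x$. At all other times it stays still. Note that nothing moves during stage $i$ if $u_{i-1}=u_i$.

Put $b_0:=2\lambda|\Sigma|^R$. The timetable is \emph{homogeneous} for $(f,S)$ if every $|\Theta_i|\geq b_0$ and, for each $u\in Y_p(S)$, the value $\hat f(\gamma_{u,\tau})$ is independent of $\tau$. This value then defines the \emph{induced map} $g:Y_p(S)\to B$.

\begin{lem}
\label{inducedLem}
The induced map is an $\eta$-map. If $f,f'$ are adjacent and the timetable is homogeneous for both $(f,S)$ and $(f',S)$, then the two induced maps are close.
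\end{lem}

\begin{proof}
Equivariance follows from that of $r$, $w$ and $\hat f$. Let $d(u,u')\leq\eta$. By Observation~\ref{trajObs}, it suffices to find selections $\tau,\tau'$ such that $\gamma_{u,\tau}$ and $\gamma_{u',\tau'}$ are pointwise within $3\delta$.

In each $\Theta_i$, reserve consecutive groups of $2\lambda$ times, one for each $S_i$-cell. Consider the paths $\omega,\omega'$ that $u,u'$ prescribe for a given stage and cell. Their ends are within $3\eta$, so there is an increasing homeomorphism $\xi$ with $d(\omega(t),\omega'(\xi(t)))<\delta$ for all $t$. The step functions $\omega(\lfloor\lambda t\rfloor/\lambda)$ and $\omega'(\lfloor\lambda\xi(t)\rfloor/\lambda)$ are therefore always within $3\delta$. Each advances at $\lambda$ values of $t$. Embed the union of these two sets of values, in order, into the reserved group. The images of the two sets are the required blocks of $\tau_i$ and $\tau'_i$.
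\end{proof}

We obtain homogeneous timetables from the product Ramsey theorem~\cite[Section~5.1]{GRS}. It states that, for all $p,a_1,\dots,a_p,b$ and $M$, every $M$-colouring of $\prod_{i=1}^p\binom{\Theta_i}{a_i}$ is constant on $\prod_{i=1}^p\binom{\Theta_i'}{a_i}$ for some $b$-element sets $\Theta'_i\subseteq\Theta_i$, provided that the $\Theta_i$ are large enough.

Given $f$ and $f'$, colour a selection $\tau$ by the function $u\mapsto(\hat f(\gamma_{u,\tau}),\hat f'(\gamma_{u,\tau}))$. This function depends only on the rounded pattern $ru$, so the number of colours is bounded independently of $m$ and $L$. Thus, for each $b\geq b_0$, there is a constant $\operatorname{Ram}(b)$ such that any timetable with all $|\Theta_i|\geq\operatorname{Ram}(b)$ can be made homogeneous for $(f,S)$ and $(f',S)$ by shrinking each $\Theta_i$ to size $b$. Put
\[b_1:=\operatorname{Ram}(b_0),\qquad L:=N\operatorname{Ram}(2b_1),\]
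and divide $[L]$ into $N$ consecutive \emph{slots} of equal length.

For each $H'$-colouring $f$ of $G$ and each $S$ with $|S|\leq R$, fix a timetable that is homogeneous for $(f,S)$ and has stages $(S,\Theta_1),\dots,(S,\Theta_N)$, where $\Theta_i$ consists of $2b_1$ times in the $i$th slot. Let $g^{f,S}$ be its induced map. For an $S$-local region $\bP$ of length $N$, define
\[\theta_{f,S}(\bP):=\big[g^{f,S}_\bP\big].\]
The timetables for different pairs $(f,S)$ were chosen separately. The next lemma shows that the resulting classes nevertheless almost always agree.

\begin{lem}
\label{compareLem}
Let $f,f'$ be adjacent, and let $S\subseteq S'$ with $|S'|\leq R$. There is a set $E\subseteq[N]$ with $|E|\leq K_0$ such that $\theta_{f,S}(\bP)=\theta_{f',S'}(\bP)$ for every $S$-local region $\bP$ with no cut in $E$.
\end{lem}

\begin{proof}
In each slot, the two timetables use two sets of $2b_1$ times. The first half of one of these sets precedes the second half of the other. Keeping these halves gives a timetable with $2N$ stages, two in each slot. Shrink it so that it is homogeneous for $(f,S)$ and $(f',S)$, and let $g,g':Y_{2N}(S)\to B$ be the induced maps. They are close by Lemma~\ref{inducedLem}.

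From $\bP$ we form two regions $\bP^1,\bP^2$ of length $2N$. In both, term $2i$ is $P_i$, and term $2i-1$ is $P_{i-1}$ or $P_i$. We choose the odd terms so that the change from $P_{i-1}$ to $P_i$ occurs in the stage inherited from $(f,S)$ for $\bP^1$, and in the stage inherited from $(f',S')$ for $\bP^2$. Nothing moves in the unused stages, so
\[g_{\bP^1}=g^{f,S}_\bP\qquad\text{and}\qquad g'_{\bP^2}=g^{f',S'}_\bP.\]

Apply Lemma~\ref{juntaLem} to $g$. Let $E$ be the set of $i\in[N]$ for which one of the resulting coordinates is the class of a pair $(2i-1,x)$. Such a class determines $i$, so $|E|\leq K_0$. The regions $\bP^1$ and $\bP^2$ differ only in terms $2i-1$ where $i$ is a cut of $\bP$. If no cut lies in $E$, then $[g_{\bP^1}]=[g_{\bP^2}]=[g'_{\bP^2}]$.
\end{proof}

\subsection{Proof of Proposition~\ref{redProp}}

For $P,P'\subseteq V$ and $1\leq i<j\leq N$, let $\bP(i,j;P,P')$ be the region of length $N$ whose $n$th term is
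\[P\ \text{ if }n<i,\qquad P'\ \text{ if }i\leq n<j,\qquad F^{-1}(P)\ \text{ if }n\geq j.\]
For $i\in[N]$, let $\bP(i;P)$ have terms $P$ before index $i$ and $F^{-1}(P)$ from index $i$ onwards. Then
\begin{equation}
\label{slide}
\bP(i;P)=\bP(i,j;P,F^{-1}(P))\qquad\text{and}\qquad\bP(j;P')=\bP(i,j;P',P').
\end{equation}

Call $P\subseteq V$ \emph{simple} if it is $S_P$-local for some set $S_P$ of size at most $\kappa$, and fix such a set for each simple $P$. Any $\kappa$ points of $V$ are distinguished by at most $\kappa$ coordinates, so membership of a simple set can be prescribed arbitrarily on $\kappa$ points. For simple $P$, put
\[\theta_f(i;P):=\theta_{f,S_P^+}(\bP(i;P)).\]

For each $S$, Lemma~\ref{juntaLem} picks out boundedly many $S$-cells. We now assemble these cells into whole configurations.

\begin{lem}
\label{locateLem}
For every $H'$-colouring $f$ of $G$ there is a set $J_f\subseteq V$ with $|J_f|\leq2K_0$ and the following property. Suppose that $P,P'$ are simple and that $P$, $P'$ and $F^{-1}(P)$ have the same intersection with $J_f$. Then there is $E\subseteq[N]$ with $|E|\leq K$ such that $\theta_f(i;P)=\theta_f(j;P')$ for all $i<j$ outside $E$.
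\end{lem}

\begin{proof}
For $|S|\leq R_0$ and $S$-local sets $P,P'$, write
\[\vartheta_S(i,j;P,P'):=\theta_{f,S^+}(\bP(i,j;P,P')).\]
An $S$-cell $Z$ is \emph{negligible} if there is an exceptional set of at most $k_{|S|}$ indices such that, for all $i<j$ outside it, the function $\vartheta_S(i,j;\cdot,\cdot)$ is unaffected by changing its arguments on $Z$. Otherwise $Z$ is \emph{active}.

\begin{claim}
\label{activeClaim}
There are at most $2K_0$ active $S$-cells. If $S\subsetneq S'$ and $|S'|\leq R_0$, then each active $S$-cell contains an active $S'$-cell.
\end{claim}

\begin{proof}
By Lemma~\ref{juntaLem}, there is $J\subseteq V$ with $|J|\leq K_0$ such that $\theta_{f,S^+}(\bP)$ depends only on the intersections of the terms of $\bP$ with $J$. Every $S$-cell disjoint from $J\cup F(J)$ is negligible, with empty exceptional set.

Now suppose that every $S'$-cell inside the $S$-cell $Z$ is negligible. Take the union of their exceptional sets and the set given by Lemma~\ref{compareLem} for $S^+\subseteq(S')^+$. It has size at most $|\Sigma|^{R_0}k_{|S'|}+K_0\leq k_{|S|}$. For $i<j$ outside it, we may replace $\vartheta_S$ by $\vartheta_{S'}$ and make any change on $Z$ one $S'$-cell at a time. So $Z$ is negligible.
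\end{proof}

Start with $S_0=\emptyset$. As long as adding at most $4\kappa$ coordinates to $S_0$ increases the number of active cells, add them. By the claim, this stops after at most $2K_0$ steps, and all sets considered have size at most $R_0$.

Call $S\supseteq S_0$ an \emph{extension} if $|S\setminus S_0|\leq4\kappa$. For each extension $S$, every active $S_0$-cell $Z$ contains exactly one active $S$-cell $Z_S$, and there are no other active $S$-cells. Define $x_Z\in V$ by letting its $n$th coordinate be the common $n$th coordinate of the points of $Z_{S_0\cup\{n\}}$. For $n\in S$, the claim and uniqueness give $Z_S\subseteq Z_{S_0\cup\{n\}}$. Hence $x_Z\in Z_S$. Let $J_f$ be the set of the points $x_Z$. It meets every active cell of every extension.

Given $P,P'$ as in the statement, use the extension $S:=S_0\cup S_P^+\cup S_{P'}$. The sets $P$, $P'$ and $F^{-1}(P)$ are $S$-local and agree on all active $S$-cells. Let $E$ be the union of the exceptional sets of the negligible $S$-cells and the sets from Lemma~\ref{compareLem} for $S_P^+\subseteq S^+$ and $S_{P'}^+\subseteq S^+$. Then $|E|\leq K$. For $i<j$ outside $E$, equation \eqref{slide} gives
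\[\theta_f(i;P)=\vartheta_S(i,j;P,F^{-1}(P))=\vartheta_S(i,j;P',P')=\theta_f(j;P').\qedhere\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{redProp}]
It remains to prove (b). Let $f_1,\dots,f_n$ be a walk from $he_{\xin}$ to $he_{\xacc}$, and let $J$ be the union of the sets $J_{f_1},\dots,J_{f_n}$. Consider the graph on $V$ with edges $\{x,F(x)\}$ for $x\in J$, and let $U$ be the component containing $\xacc$. This graph has at most $Cn$ edges. Along each edge, the number of applications of $F$ needed to reach $\xacc$ changes by at most one. It therefore suffices to show that $\xin\in U$. Suppose not.

For $f$ on the walk, call a simple set $P$ \emph{faithful} for $f$ if it agrees with $U$ on $J_f\cup F(J_f)$. If $x\in J_f$, then $x\in U$ exactly when $F(x)\in U$. So a faithful $P$ satisfies
\[P\cap J_f=F^{-1}(P)\cap J_f=U\cap J_f.\]
By Lemma~\ref{locateLem} with $P'=P$, the class $\theta_f(i;P)$ is the same for all but at most $K$ indices $i$. This common class is independent of the faithful set $P$. To see this, apply the lemma to two faithful sets and choose $i<j$ outside all three exceptional sets, as is possible because $N=3K+2$. Denote the class by $\iota(f)$.

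If $f,f'$ are consecutive on the walk, then some simple set is faithful for both, since this prescribes at most $8K_0=\kappa$ points. Lemma~\ref{compareLem} then gives $\iota(f)=\iota(f')$, again by avoiding three sets of size at most $K$. Hence $\iota(f_1)=\iota(f_n)$.

On the other hand, if $f=he_x$, then $g^{f,S}(u)=hc(ru_0(x))$ for every $S$. As $cr$ is close to $c$, it follows that
\[\theta_{he_x}(i;P)=\begin{cases}[hc\pi_1]&\text{if }x\notin P,\\ [hc\pi_2]&\text{if }x\in P.\end{cases}\]
Choose a faithful set for $f_1$ that also agrees with $U$ at $\xin$, and one for $f_n$ that also agrees with $U$ at $\xacc$. We obtain $\iota(f_1)=[hc\pi_1]$ and $\iota(f_n)=[hc\pi_2]$, contrary to \eqref{hyp}.
\end{proof}

This completes the proof of Theorem~\ref{mainThm}.

\section{Wheels and a Topological Dichotomy}
\label{dichSec}

\subsection{Spheres}

Send each arc $(u,v)$ of $K_\ell$ to the difference $\mathbf e_u-\mathbf e_v$ of standard basis vectors, and extend linearly to $X(K_\ell)$. In any face, the set of tails is disjoint from the set of heads. So the image avoids the origin, and it lies in the hyperplane of vectors with coordinate sum zero. Normalising gives a $\Z_2$-map
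\[\beta_\ell:X(K_\ell)\to\Sph^{\ell-2}.\]
By the Borsuk--Ulam theorem, every $\ell$-colourable graph has coindex at most $\ell-2$.

\begin{proof}[Proof of Corollary~\ref{sphereCor}]
In both cases we take $A=\Sph^n$, which is simply connected.

For (a), let $T=K_2$ and $\Gamma=\Z_2$, and let $\alpha:\Sph^n\to X(H)$ be a $\Z_2$-map. An equivariant homotopy from $h_*\alpha\pi_1$ to $h_*\alpha\pi_2$ would define a $\Z_2$-map from the join $\Sph^n*\Sph^n=\Sph^{2n+1}$ to $X(H')$. This contradicts $\coind(H')\leq2n$.

For (b), let $\Gamma$ be trivial and choose $\alpha$ so that $h_*\alpha$ is not null-homotopic. A homotopy from $h_*\alpha\pi_1$ to $h_*\alpha\pi_2$ would restrict, on $\Sph^n\times\{b\}$, to a null-homotopy of $h_*\alpha$.
\end{proof}

\subsection{Proof of Theorem~\ref{wheelThm}}

\begin{proof}[Proof of the hard side]
Write the rim as $v_0,\dots,v_{k-1}$, with indices modulo $k$. Divide the circle of longitudes on $\Sph^2$ into $2k$ equal half-open intervals, numbered cyclically, and give the two poles opposite longitudes. To a point with longitude in interval $i$, assign the arc $(v_i,v_{i+1})$ if $i$ is even and $(v_{i+1},v_i)$ if $i$ is odd. Then replace the tail by the hub if the point has height greater than $1/2$, and replace the head by the hub if it has height less than $-1/2$.

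Rim arcs from consecutive intervals share a tail or a head, so they are adjacent in $\bHom(K_2,W_k)$. They remain adjacent if an end of one of them is replaced by the hub. All arcs used in one polar cap also share a tail or a head. So, for small $\varepsilon$, we have defined an $\varepsilon$-map $c:\Sph^2\to\bHom(K_2,W_k)$ for the trivial group.

If $k$ is odd, then antipodal points receive opposite arcs. Hence $c$ is $\Z_2$-equivariant and $\coind(W_k)\geq2$. Corollary~\ref{sphereCor}(a) gives hardness for $\ell\leq6$.

Now let $\ell=4$, and let $h$ have winding number $n\neq0$. Name the rim colours $0,1,2$ so that $h(v_0)=0$. Lift them to integers $y_i\equiv h(v_i)\pmod3$ with $y_0=0$ and $y_{i+1}=y_i\pm1$. Then $y_{2k}=\pm6n$. On interval $i$ of the equator, the value of $hc$ is obtained by directing the edge $\{y_i,y_{i+1}\}=\{j,j+1\}$ from its even end to its odd end and reducing modulo $3$. For $j=0,\dots,5$, the corresponding vectors are
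\[\mathbf e_0-\mathbf e_1,\quad\mathbf e_2-\mathbf e_1,\quad\mathbf e_2-\mathbf e_0,\quad\mathbf e_1-\mathbf e_0,\quad\mathbf e_1-\mathbf e_2,\quad\mathbf e_0-\mathbf e_2,\]
and these go once around a regular hexagon.

Compose a realisation of $hc$ with $\beta_4$. The resulting map $\Sph^2\to\Sph^2$ winds the equator $\pm n$ times around the great circle on which the coordinate of the hub colour vanishes. That coordinate is non-negative on the image of the northern hemisphere and non-positive on the image of the southern one. So the map has degree $\pm n$, and Corollary~\ref{sphereCor}(b) applies.
\end{proof}

\begin{proof}[Proof of the polynomial side]
If $h$ reconfigures to $h_0$, then $h\varphi$ reconfigures to $h_0\varphi$ for every $\varphi$. We may therefore reconfigure $h$ without changing the problem.

If $\ell\geq5$, then at least four colours are available on the rim, and we can reach any colouring of the rim with these colours. Give the rim vertices their new colours in turn, first moving any neighbour that is in the way. If $\ell=4$ and the winding number is zero, then the lift $y_i$ above is well defined on the rim. Repeatedly lowering a largest value by $2$ leads to a $2$-colouring of the rim. Thus, in the cases that remain, we may assume that either $h$ uses three colours, or $h$ uses four colours and $\ell\geq7$.

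In the first case, run the algorithm of~\cite{CHJ} on the $3$-colourings $h\varphi$ and $h\psi$. It accepts every ``yes'' instance and rejects every ``no'' instance.

In the second case there are no ``no'' instances, by the argument of~\cite{BORSU}. Move three colour classes of $h\varphi$ to three unused colours. Give the vertices of the fourth class their colours under $h\psi$, and then do the same for all other vertices.
\end{proof}

\subsection{The General Dichotomy}

Let $H$ be loop-free, and suppose that $X(H)$ is connected with finite fundamental group. Reversal acts freely on $X(H)$, because a face containing two opposite arcs would give a loop. Let $\alpha:A\to X(H)$ be the universal cover, and let $\Gamma$ be the group of all lifts to $A$ of the identity and of reversal. We call these lifts \emph{even} and \emph{odd}, respectively. Then $A$ is a finite simply connected complex on which the finite group $\Gamma$ acts freely. Let $\Gamma$ act on $K_2$, with the odd elements exchanging its vertices, so that $\alpha$ is equivariant.

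\begin{defn}
A homomorphism $h:H\to H'$ is \emph{essential} if $h_*\alpha\pi_1$ and $h_*\alpha\pi_2$ are not $\Gamma$-equivariantly homotopic.
\end{defn}

\begin{thm}
\label{dichGeneral}
Let $H$ be as above and let $h:H\to H'$. If $h$ is essential, then \Hrec{hp} is PSPACE-hard for every refinement $p$ of $H$. Otherwise, \Hrec{hp} is solvable in polynomial time for some refinement $p$.
\end{thm}

\begin{proof}
Suppose that $h$ is essential. If $p$ is a refinement and $s$ is the map from its definition, then Theorem~\ref{mainThm} applies to $hp$ and $s\alpha$.

Now let $\Phi:A\times A\times[0,1]\to X(H')$ be an equivariant homotopy from $h_*\alpha\pi_1$ to $h_*\alpha\pi_2$. Let $c$ and $g$ be $\varepsilon$-maps obtained from $\alpha$ and $\Phi$ by Observation~\ref{basicObs}(c). Choose $\eta\leq\varepsilon$ with $d(a,\sigma a)>4\eta$ for all $a\in A$ and all $\sigma\neq1$. Let $r$ be an $(\eta/4)$-rounding of $A$, with image $D$.

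For $Y=D$ or $Y=D\times D$, form a graph whose vertices are the orbits $\langle y\rangle$ of $Y$ under the even subgroup. Join $\langle y\rangle$ to $\langle y'\rangle$ if $d(y,\sigma y')\leq\eta$ for some odd $\sigma$. Call these two graphs $H_1$ and $H_2$. The projections give homomorphisms $\pi_1,\pi_2:H_2\to H_1$. Taking tails turns an $\eta$-map from $Y$ to $\bHom(K_2,H'')$ into an $H''$-colouring of the corresponding graph. In particular, $c$ gives a homomorphism $p:H_1\to H$.

This $p$ is a refinement. Indeed, for odd $\sigma$, the map $a\mapsto(\langle ra\rangle,\langle\sigma ra\rangle)$ is an $(\eta/2)$-map from $A$ to $\bHom(K_2,H_1)$. Its composite with $p$ is $cr$, and $[cr]=[\alpha]$. The even subgroup acts trivially on $X(H_1)$ and $X(H)$, so a realisation of this map and the homotopy both descend from $A$ to $X(H)$.

The maps $g(\cdot,\cdot,t)$ give $H'$-colourings of $H_2$, which are adjacent for values of $t$ within $\eta$. If $d(a,a')\leq\eta$, then $g(a,b,0)$ and $hc(a')$ are both vertices of the smallest face containing $h_*\alpha(a)$. So the colouring at $t=0$ is adjacent to $hp\pi_1$, and similarly the one at $t=1$ is adjacent to $hp\pi_2$. Hence $hp\pi_1$ reconfigures to $hp\pi_2$.

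Given an instance $(G,\varphi,\psi)$ of \Hrec{hp}, we accept if there is a \emph{lift}, meaning a homomorphism $f:G\to H_2$ with $\pi_1f=\varphi$ and $\pi_2f=\psi$. By the previous paragraph, a ``no'' instance has no lift. By the choice of $\eta$, two neighbours of a vertex of $H_2$ with the same two projections are equal. A lift is therefore determined on each component of $G$ by its value at one vertex, and its existence can be tested in polynomial time.

It remains to show that ``yes'' instances have lifts. The pair $(\varphi,\varphi)$ lifts to the diagonal. Suppose that $v\mapsto\langle(a_v,b_v)\rangle$ lifts $(\varphi,\psi)$ and that $\psi'$ is adjacent to $\psi$. We may ignore isolated vertices of $G$. For an edge $uv$, take an odd $\sigma$ with $d((a_v,b_v),\sigma(a_u,b_u))\leq\eta$. Since $\psi'(v)$ is adjacent to $\psi(u)$, it has a representative $b'_v$ within $\eta$ of $\sigma b_u$. This is its only representative within $2\eta$ of $b_v$, so $b_v'$ does not depend on $u$. By symmetry, $\sigma b'_u$ is within $\eta$ of $b_v$, and so $d(b'_v,\sigma b'_u)\leq3\eta$. As $\psi'$ is a homomorphism, some odd $\sigma'$ has $d(b'_v,\sigma'b'_u)\leq\eta$. The choice of $\eta$ forces $\sigma'=\sigma$. Thus $v\mapsto\langle(a_v,b'_v)\rangle$ lifts $(\varphi,\psi')$, and the result follows by induction along a reconfiguration sequence.
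\end{proof}

When $X(H)$ is simply connected, we have $A=X(H)$, $\Gamma=\Z_2$ and $H_2=H_1\times H_1$. Every instance then has a lift, which proves Theorem~\ref{dichThm}.

\section{Concluding Remarks}
\label{conclusion}

Brewster et al.~\cite{BLMNS} asked for which $H$ the components of $\bHom(G,H)$ have polynomial diameter. Our reduction gives an unconditional lower bound that survives the addition of colours. The proof of Proposition~\ref{redProp} works for any machine, so we may apply it to a binary counter that accepts after $2^{\Omega(m)}$ steps. Hence, under the hypothesis of Theorem~\ref{mainThm}, there is a constant $a>0$ such that, for all large $n$, some ``yes'' instance with at most $n$ vertices has $h\varphi$ and $h\psi$ at distance at least $2^{n^a}$ in $\bHom(G,H')$. For example, $4$-colour an odd wheel. Two colourings that reconfigure within the wheel may then need $2^{n^a}$ steps with six colours, whereas $2n$ steps always suffice with seven.

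Theorem~\ref{dichGeneral} is not a classification of \Hrec{h} for every $h$. It assumes that the fundamental group is finite, and its algorithm needs a refinement of $H$. Theorem~\ref{wheelThm} shows that no refinement is needed for homomorphisms from odd wheels to cliques. We do not know whether this extends to other targets.

\begin{ques}
Is \Hrec{h} solvable in polynomial time for every homomorphism $h$ from an odd wheel that is not essential?
\end{ques}

\end{document}
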